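# CLASSIFYING NONSPHERICAL GAUSSIANS AT LOGARITHMIC SEPARATION

Claude

*Autonomous unpublished manuscript*

Arora and Kannan showed that a sample from a mixture of arbitrarily shaped Gaussians can be classified in polynomial time if the centers are about $\sigma r^{1/4}\sqrt{\log s}$ apart. Here $\sigma^2$ is the largest variance of a component, $r$ is the effective rank of its covariance and $s$ is the sample size.

We replace $r^{1/4}$ by an arbitrarily small power of $r$. More precisely, our condition charges each Gaussian only for a Schatten norm, of any fixed order, of the nonspherical part of its covariance. When the eigenvalues of that part decay like any power, we reach the optimal separation $O(\sigma\sqrt{\log s})$. The covariances are unknown and may all differ, and the time is polynomial in both the dimension and the number of components.

For spherical and nearly spherical Gaussians of arbitrary radii we remove the separation hypothesis altogether. On a polynomially large sample, our algorithm succeeds essentially as often as the Bayes rule that knows the parameters.

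**1. Introduction.** Given points drawn from a mixture of $k$ Gaussians in $\Re^n$, we would like to say which points came from the same component. This is possible only if the components overlap very little. Starting with Dasgupta [6], much work has asked how much more must be assumed if the time is to be polynomial in $n$ and $k$.

Arora and Kannan [3] gave the first answer for Gaussians of arbitrary shape. They cluster by Euclidean distance, and their separation condition makes the distances between components exceed the fluctuations within them. Later algorithms use higher moments. When all covariances equal one multiple of the identity, these algorithms reach logarithmic separation [7, 16]. For general unknown covariances they need a separation that is a power of $k$ [13, 14], and there is evidence that some power is necessary in the worst case [9].

We show that the loss is governed by how far each component is from being spherical, and that for many shapes there is no loss at all. Our algorithm also clusters by distance, but it first learns the distance from the data. The main device is a complex linear combination of four sample points whose tensor powers have a mean that does not involve the unknown covariances.

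**2. Definitions and overview.** The mixture is $\sum_{i\le k}w_iF_i$, where $F_i=N(p_i,\Sigma_i)$ and $\Sigma_i$ is positive definite. We also write $F_i$ for the density. The algorithm is given a number $w\le 1/2$ with $w_i\ge w$ for all $i$, so $k\le 1/w$. It is also given a failure probability $\delta\le1/2$.

The Schatten norm $\|A\|_q$ is the $\ell_q$ norm of the singular values of $A$. Thus $\|A\|_2$ is the Frobenius norm, and $\|A\|=\|A\|_\infty$ is the operator norm. For a fixed integer $q\ge2$, put

$$\sigma_i^2=\|\Sigma_i\|,\quad \sigma_{ij}^2=\sigma_i^2+\sigma_j^2,\quad R_i^2=\operatorname{tr}\Sigma_i,\quad \lambda_i=\lambda_{\min}(\Sigma_i),\quad \nu_i=\|\Sigma_i-\lambda_iI\|_q .$$

We call $R_i$ the *radius* of $F_i$ and $\lambda_i$ its *floor*. Time is counted in operations on real numbers, with elementary functions, eigendecompositions and normal random variables available.

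2.1. *Classification problem.*

DEFINITION 1. In the *classification problem* we are given $s$ independent points from an unknown mixture. We must output their *true partition*, in which two points share a block exactly when they came from the same component.

Our benchmark is the *Bayes rule*, which knows the parameters and gives $x$ the label that maximizes $w_iF_i(x)$. Let $\mathrm{err}$ be its probability of error on one point, and let $\beta=(1-\mathrm{err})^s$. No procedure gets all $s$ labels right with probability above $\beta$.

2.2. *Our results.*

DEFINITION 2. The mixture is *$(q,\tau)$-separated* if every pair $i\ne j$ satisfies at least one of

$$|p_i-p_j|^2\ \ge\ \tau\sigma_{ij}^2+\tau^{1-1/q}(\nu_i+\nu_j),\tag{1}$$

$$(R_i-R_j)^2\ \ge\ \tau\sigma_{ij}^2,\tag{2}$$

$$|p_i-p_j|^2+\|\Sigma_i-\Sigma_j\|_2\ \ge\ \tau\min(n,1/w)^{1/q}\,\sigma_{ij}^2.\tag{3}$$

THEOREM 1. *For every integer $q\ge2$ there are a constant $C$ and a polynomial-time algorithm with the following property. If $s\ge(n/w\delta)^C$ and the mixture is $(q,16\log s)$-separated, the algorithm outputs the true partition with probability at least $1-\delta$.*

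The constants that depend on $q$ have been absorbed into the sample size. The learning stage itself needs $\tau\ge C'(q)\log(n/w\delta)$ and takes time $O_q(1)\,(n/w\delta)^{O(q)}$; see Proposition 3.

Condition (1) is the main one. If $r_i=R_i^2/\sigma_i^2$ is the effective rank, then $\nu_i\le\sigma_i^2r_i^{1/q}$ always. Suppose instead that the $a$th eigenvalue of each $\Sigma_i-\lambda_iI$ is $O(\sigma_i^2a^{-\alpha})$ for some fixed $\alpha>0$. For $q>1/\alpha$, condition (1) then asks only for distance $O(\sigma_{ij}\sqrt{\log s})$. Even the Bayes rule needs this much for two translates along their longest axis.

DEFINITION 3. A component is *$K$-round* if $\sigma_i^2\le K\lambda_i$ and $\|\Sigma_i-\lambda_iI\|_2^2\le K\lambda_i^2\log(n/w)$.

Spherical Gaussians of any radius are round. So are spherical Gaussians stretched by bounded factors in $O(\log(n/w))$ directions.

THEOREM 2. *For every $K\ge1$ there are a constant $C$ and a polynomial-time algorithm with the following property. If $s\ge(n/w\delta)^C$ and all components are $K$-round, the algorithm outputs the true partition with probability at least $\beta-\delta$. No separation is assumed.*

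2.3. *Comparison with other results.* The case $q=2$ of Theorem 1 already covers every mixture allowed in [3], including the concentric ones (Lemma 4). Our polynomials are much larger than theirs.

For unknown covariances, spectral projection needs distance about $\sigma_{ij}/\sqrt w$ [1]. The sum-of-squares algorithms [13, 14] need $w^{-\epsilon}\max_l\sigma_l$, and they also handle many non-Gaussian components. The part of (3) that concerns the centers lies in their range. By contrast, (1) involves $n$ and $k$ only through $\log s$. Buhai and Steurer [5] treat a common unknown covariance under an affine-invariant condition, in quasi-polynomial time. The algorithms of [2, 4, 17] need weaker separation or none, but they are not polynomial in $k$.

For spherical Gaussians, Vempala and Wang [19] reached distance about $k^{1/4}\sigma_{ij}$. Regev and Vijayaraghavan [18] identified $\sigma_{ij}\sqrt{\log k}$ as the threshold for polynomial sample complexity, and Diakonikolas, Kane and Stewart [11] attained it in quasi-polynomial time. The later polynomial-time results assume equal variances:

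- Li and Liu [16] need distance $(\log k)^{1/2+c}$.
- Diakonikolas and Kane [7] need $O(\sqrt{\log k})$ when all distances between centers are comparable.
- Do and Dao [12] estimate the density with no separation.

Theorem 2 allows unequal variances and nonspherical shapes. It also matches the Bayes rule on each instance, with no constant factor lost in the separation.

We borrow several ideas. Compressing tensor powers by iterated projections is due to Li and Liu [16] and was developed in [7]. Removing points on which a polynomial is too large is the filtering method of [11], and filtering differences of points comes from [8]. Splitting a Gaussian observation into independent views is standard, and [12] uses it, as we do, to select with one view and estimate with another. Growing a ball until isoperimetry shows that it holds a whole component comes from [3]. To our knowledge, the use of the combination (4) below and the Schatten-norm filter of Section 3.5 are new.

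**3. Algorithm for the classification problem.** Throughout this section $t$ is an integer with $n,1/w,1/\delta\le e^t$, and

$$\tau=C_1t,\qquad \gamma=e^{-10q}\sqrt\tau .$$

The constant $C_1$ is large in terms of $q$, and $t$ is large in terms of $C_1$. *Polynomial* means $e^{O(qt)}$ with an absolute implied constant. *Negligible* means at most $e^{-Lt}$, where $L$ can be made as large as we wish by increasing $C_1$. A union of polynomially many negligible events is therefore negligible. Every step draws fresh sample points, and sample sizes are rounded up. Most of our work goes into the following statement.

PROPOSITION 3. *Suppose the mixture is $(q,\tau)$-separated, and let $T$ be a sample of size $e^{30t}$. In polynomial time, using polynomially many further points, we can find the true partition of $T$ with probability $1-O(e^{-2t})$.*

3.1. *Algorithm overview.* A 1-Lipschitz function is constant on a sample from $F_i$ up to $O(\sigma_i\sqrt t)$. So it suffices to find a polynomial list of such functions in which every pair of components is told apart by some member. Useless members do no harm, and this lets us try all values of the parameters we do not know.

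Let $\iota=\sqrt{-1}$. From four independent points we form

$$z=x_1+\iota x_2-x_3-\iota x_4\in\mathbb C^n.\tag{4}$$

The *pattern* of $z$ is the list of the four components involved. Write $N_{\mathbb C}(\mu,A)$ for the circularly symmetric complex Gaussian with mean $\mu$ and $\mathbb E(z-\mu)(z-\mu)^*=A$. Pattern $iiii$ gives $z\sim N_{\mathbb C}(0,4\Sigma_i)$, and pattern $iijj$ gives

$$z\sim N_{\mathbb C}\big(\mu,\ 2(\Sigma_i+\Sigma_j)\big),\qquad \mu=(1+\iota)(p_i-p_j).\tag{5}$$

By circular symmetry $\mathbb Ez^{\otimes l}=\mu^{\otimes l}$, whatever the covariances are. We look for a subspace of polynomial dimension that captures much of $\mu^{\otimes t}$, adding one tensor factor at a time. Other patterns may force the subspace to grow. When they do, the large subspace itself supplies a test that removes some of them and spares the pattern we want. Once the subspace is found, a smoothed logarithm of the projection onto it separates $F_i$ from $F_j$.

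This procedure can ignore spherical noise that is shared by all the data. To make use of each component's own floor, we treat the components in increasing order of $\lambda_i$.

3.2. *The separation condition and its limits.* Let $\tilde R_i$ be the median of $|x-p_i|$ under $F_i$. The condition of [3], with parameter $\tau$, implies for all $i\neq j$ that

$$|p_i-p_j|^2+|\tilde R_i^2-\tilde R_j^2|\ge500\tau(\tilde R_i+\tilde R_j)(\sigma_i+\sigma_j).\tag{6}$$

It is used there with $\tau=100(\log s)/\delta$. The next two lemmas hold for every $\tau\ge2$.

LEMMA 4. *Condition (6) implies $(2,\tau)$-separation.*

PROOF. The variance of $|x-p_i|$ is at most $\sigma_i^2$, so $|R_i-\tilde R_i|\le2\sigma_i$. Projecting on the longest axis gives $\tilde R_i\ge2\sigma_i/3$, and hence $R_i\le4\tilde R_i$. One of the two terms on the left of (6) is at least half of the right side. If it is the first, then (1) holds, because $\sigma_i^2$ and $\nu_i$ are at most $R_i\sigma_i$. If it is the second, then $|R_i-R_j|\ge248\tau(\sigma_i+\sigma_j)$ and (2) holds. □

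LEMMA 5. *A $(q,\tau)$-separated mixture has $\mathrm{err}\le ke^{-\tau/8}$.*

PROOF. Put $M=\Sigma_i+\Sigma_j$ and $Q=M^{-1/2}(\Sigma_i-\Sigma_j)M^{-1/2}$. The Bhattacharyya distance $\mathcal B_{ij}=-\log\int\sqrt{F_iF_j}$ is given by

$$\mathcal B_{ij}=\tfrac14(p_i-p_j)^TM^{-1}(p_i-p_j)+\tfrac12\log\frac{\det(M/2)}{\sqrt{\det\Sigma_i\det\Sigma_j}}.\tag{7}$$

The first term is at least $|p_i-p_j|^2/(4\sigma_{ij}^2)$. The second equals $-\frac14\log\det(I-Q^2)\ge\frac14\|Q\|_2^2$. Moreover $\|\Sigma_i-\Sigma_j\|_2\le\sigma_{ij}^2\|Q\|_2$, and

$$|R_i^2-R_j^2|=|\operatorname{tr}QM|\le\|Q\|_2\,\sigma_{ij}(R_i+R_j).$$

So each of (1)–(3) gives $\mathcal B_{ij}\ge\tau/8$. Finally, $\mathrm{err}\le\sum_{i\ne j}\sqrt{w_iw_j}\,e^{-\mathcal B_{ij}}$. □

One would like to delete the terms $\nu_i$ from (1). Two published results together rule this out in the statistical query model. Fix a large $q$, let $k=n$ be a large $q$th power, and put $m=n^{2/q}$.

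By [9, Proposition 3.3], there is a mixture of $k$ spherical Gaussians in $\Re^m$ whose first $d=\Theta(q)$ moments are those of $N(0,I)$. It has variance below 1, weights at least $0.99/k$ and centers at least $n^{1/q}$ apart. We may take $d$ even. Place this mixture in a random subspace of $\Re^n$ and make the other coordinates standard normal. By [10, Theorem 1.5 and Proposition 3.1], telling the result from $N(0,I)$ takes $2^{n^{\Omega(1)}}$ statistical queries, or one of tolerance at most $(m+d)^{d/2}n^{-d/8}=n^{-\Omega(q)}$.

This mixture has $\sigma_i=1$ and satisfies both (1) and (3) with $\tau=n^{1/q}/4$. In that model, therefore, the exponent of the running time must grow linearly with $q$, and distance $n^{o(1)}\sigma_{ij}$ is not enough for general shapes. The mixture also has $\|\Sigma_i-I\|_2\le n^{1/q}$. So one cannot measure $\nu_i$ from the nearest multiple of the identity in place of $\lambda_iI$.

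3.3. *Concentration results.* We use two standard consequences of Gaussian isoperimetry [15]. Let $x$ be a real Gaussian vector with covariance at most $\sigma^2I$, and let $f=f(x)$ be 1-Lipschitz. Then

$$\operatorname{Var}f\le\sigma^2,\qquad \mathbb Ee^{u(f-\mathbb Ef)}\le e^{u^2\sigma^2/2},\qquad \Pr(|f-\mathbb Ef|\ge r)\le2e^{-r^2/2\sigma^2},\tag{8}$$

and for $a<b$,

$$\Pr(a<f\le b)\ge\frac{b-a}{2\sigma}\min\{\Pr(f\le a),\Pr(f>b)\}.\tag{9}$$

We identify $\mathbb C^n$ with $\Re^{2n}$. The real covariance of $N_{\mathbb C}(\mu,A)$ has norm $\|A\|/2$.

LEMMA 6. *Let $z\sim N_{\mathbb C}(\mu,A)$.*

(i) *$\mathbb E\psi(z)=\psi(\mu)$ for every holomorphic polynomial $\psi$.*

(ii) *For $c\ge0$, $\ \|\mathbb E(zz^*+cI)^{\otimes l}\|\le\big(c+(|\mu|+\sqrt{l\|A\|})^2\big)^l$.*

(iii) *Suppose $\mu=0$, $\|A\|\le1/(2t)$ and $\|A\|_q\le t^{1/q-1}$. Then $K_j=\mathbb E(zz^*)^{\otimes j}$ satisfies $\|K_j\|_q\le e^t$ for $j\le t$.*

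PROOF. Part (i) holds because the law of $z-\mu$ is unchanged by multiplication by unit complex numbers.

Wick's formula expands a moment by replacing each factor with its mean or pairing it with a conjugated factor. It gives

$$\|\mathbb E(zz^*)^{\otimes m}\|\le\sum_j\binom mj^2j!\,|\mu|^{2(m-j)}\|A\|^j\le(|\mu|+\sqrt{m\|A\|})^{2m}.$$

Expanding the tensor power now gives (ii).

In (iii), $K_j$ is $j!A^{\otimes j}$ on symmetric tensors and zero on their complement. Let $a_1,\dots,a_n$ be the eigenvalues of $A$. Since $j!\le t^j$,

$$\|K_j\|_q^q\le\sum_{j_1+\dots+j_n=j}\ \prod_m(ta_m)^{qj_m}\le\prod_m\frac1{1-(ta_m)^q}\le\exp(2t^q\|A\|_q^q)\le e^{2t}.\qquad\square$$

DEFINITION 4. A *chain* of degree $l$ is a matrix $J=J_l$ given by $J_0=1$ and $J_m=U_m^*(J_{m-1}\otimes I_n)$, where each $U_m$ has polynomially many orthonormal columns.

The rows of a chain are orthonormal vectors in $(\mathbb C^n)^{\otimes l}$. We store only the $U_m$. The recursion then computes $Jz^{\otimes l}$ and $JG^{\otimes l}J^*$ in polynomial time, for any vector $z$ and any $n\times n$ matrix $G$.

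For any $J$ with orthonormal rows in $(\mathbb C^n)^{\otimes l}$, and any $c>0$, define

$$X_{J,c}(z)=J(zz^*+cI)^{\otimes l}J^*,\qquad \Phi_{J,c}(z)=\frac{\sqrt c}{2l}\log\operatorname{tr}X_{J,c}(z).$$

For a unit vector $v$, the function $(|v^*z|^2+c)^{1/2}$ is 1-Lipschitz and at least $\sqrt c$. Hence $zz^*+cI\preceq e^{2|z-z'|/\sqrt c}(z'z'^*+cI)$, and so

$$X_{J,c}(z)\preceq e^{2l|z-z'|/\sqrt c}\,X_{J,c}(z').\tag{10}$$

In particular, $\Phi_{J,c}$ is 1-Lipschitz.

Our tests must survive added noise. The *$\lambda$-smoothed* mixture has components $F_i^\lambda=N(p_i,\Sigma_i+\lambda I)$. We sample from it by adding $N(0,\lambda I)$ to the data.

DEFINITION 5. A 1-Lipschitz function $\Phi:\mathbb C^n\to\Re$ is a *witness* for $\{i,j\}$ if the following holds for every $0\le\lambda\le\max(\lambda_i,\lambda_j)$. In the $\lambda$-smoothed mixture, there are two patterns in $\{i,j\}^4$ under which the means of $\Phi(z)$ differ by at least $\gamma\sigma_{ij}$.

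For these values of $\lambda$ and these patterns, the real covariance of $z$ is at most $4\sigma_{ij}^2I$.

LEMMA 7. *Let $J$ have at most $D$ orthonormal rows and degree $l=O(qt)$, and let $c\ge4\gamma^2\sigma_{ij}^2$. Suppose that some pattern $\chi\in\{i,j\}^4$ of the unsmoothed mixture has $\mathbb E\operatorname{tr}X_{J,c}(z)\ge D(16c)^l$. Then $\Phi_{J,c}$ is a witness for $\{i,j\}$.*

PROOF. Put $V=\operatorname{tr}X_{J,c}$, and note that $8l\sigma_{ij}^2\le c$ because $C_1$ is large. Expanding the tensor power writes $V$ as a sum of squared moduli of holomorphic polynomials. Smoothing adds an independent $N_{\mathbb C}(0,4\lambda I)$ to $z$. By Lemma 6(i) and Jensen's inequality, this can only increase $\mathbb EV$. So under $\chi$, (8) and (10) give

$$\mathbb E\log V\ge\log\mathbb EV-8l^2\sigma_{ij}^2/c\ge\log(D(16c)^l)-l.$$

Under $iiii$, Lemma 6(ii) gives $\mathbb E\log V\le\log(D(2c)^l)$. The difference is at least $l$. The means of $\Phi_{J,c}$ therefore differ by at least $\sqrt c/2\ge\gamma\sigma_{ij}$. □

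Next we turn witnesses into a distance. Suppose we have a polynomial list $\mathcal W$ of 1-Lipschitz functions on $\mathbb C^n$ and a number $\lambda\ge0$. Draw $e^{4t}$ triples from the $\lambda$-smoothed mixture. For each triple, each $\Phi\in\mathcal W$ and each of the four positions in (4), form the function $y\mapsto\Phi(z)$, with $y$ in that position and the triple in the others. These functions and the $n$ coordinates are the *tests*. Put

$$\operatorname{dist}(x,y)=\max_{\text{tests }f}|f(x)-f(y)|,\qquad \kappa_i=\frac{\gamma}{50}\sqrt{\sigma_i^2+\lambda}.$$

Call $x$ *$i$-typical* if every test at $x$ is within $\kappa_i$ of its mean under $F_i^\lambda$. By (8), a fresh point from $F_i^\lambda$ is $i$-typical except with negligible probability. Any two $i$-typical points have $\operatorname{dist}\le2\kappa_i$.

LEMMA 8. *With probability at least $1-e^{-5t}$, the following holds for all pairs $\{i,j\}$ that have a witness in $\mathcal W$ and satisfy $\lambda\le\max(\lambda_i,\lambda_j)$. If $x$ is $i$-typical and $y$ is $j$-typical, then $\operatorname{dist}(x,y)>4\kappa_i$.*

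PROOF. Pass from one pattern of Definition 5 to the other, changing one position at a time. Some change moves the mean of $\Phi$ by at least $\gamma\sigma_{ij}/4$. Let $u$ be the contribution to $z$ of the other three positions at that change. Let $\Gamma(u)$ be the difference between the means of the resulting test under $F_i^\lambda$ and $F_j^\lambda$.

Then $|\mathbb E\Gamma|\ge\gamma\sigma_{ij}/4$. Since $\Gamma$ is 2-Lipschitz, $\operatorname{Var}\Gamma\le16\sigma_{ij}^2$. So $|\Gamma|\ge\gamma\sigma_{ij}/5$ with probability at least $1/2$. Each triple thus yields such a test with probability at least $w^3/2$, and all of them fail with probability at most $\exp(-e^t/2)$. Take a union bound over the pairs, and note that $5\kappa_i+\kappa_j<\gamma\sigma_{ij}/5$. □

3.4. *Warm-up: conditions (2) and (3).* We first build a grid of candidate lengths. Let $L_{ij}^2=|p_i-p_j|^2+R_i^2+R_j^2$, allowing $i=j$. For independent $x\sim F_i$ and $x'\sim F_j$ we have $\mathbb E|x-x'|^2=L_{ij}^2$ and $\mathbb E|x-x'|^4\le3L_{ij}^4$. By the inequalities of Paley–Zygmund and Markov, $|x-x'|$ is within a factor 4 of $L_{ij}$ with probability at least $1/8$.

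Draw $e^{3t}$ pairs $x,x'$. The *grid* consists of 0 and all numbers $|x-x'|(1+e^{-2t})^a$, with $a$ an integer, that lie within a factor $e^{3t}$ of $|x-x'|$. Except with probability $e^{-5t}$, every length within a factor $e^{2t}$ of some $L_{ij}$ has grid points above and below it within a factor $1+e^{-2t}$. We assume this from now on. All the lengths that we guess below are in that range.

To run a procedure *at scale* $\Delta$ means to divide the data by $\Delta$ and to replace each output $\Phi$ by $\Delta\Phi(\cdot/\Delta)$.

LEMMA 9. *In polynomial time we can build a list of 1-Lipschitz functions that, with probability $1-O(e^{-3t})$, contains a witness for every pair satisfying (2) or (3).*

PROOF. For (2) take $\Phi(z)=|z|$. By (8), its mean under $iiii$ is at most $2(R_i^2+n\lambda)^{1/2}$ and falls short of this by at most $2\sigma_{ij}$. The same holds for $j$. Since $n\lambda\le\max(R_i^2,R_j^2)$, the two means differ by at least $\frac23|R_i-R_j|-2\sigma_{ij}\ge\gamma\sigma_{ij}$.

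For (3), put

$$m=\min(2n,1/w),\quad l=2\Big\lceil\frac{2q\log(1/w)}{\log m}\Big\rceil,\quad\theta=\frac{w^4}6,\quad c=\frac{(\theta/2)^{1/l}}{16e}.$$

Then $(200n)^l$ is polynomial, so tensors of degree $l$ can be written out. Also $w^{4/l}\ge m^{-1/q}$.

At each positive scale in the grid, start from $\Omega=\{z:|z|^2\le200n\}$ and repeat the following step. Estimate $M=\mathbb E[1_\Omega(z)(zz^*)^{\otimes l}]$ to within $\theta$ in operator norm, where $z$ is formed from four points of the mixture. Stop if all eigenvalues of the estimate are below $2\theta$. Otherwise take a top unit eigenvector $v$, add $\Phi_{v^*,c}$ to the list, and remove $\{|v^*z^{\otimes l}|^2\ge\theta/2\}$ from $\Omega$.

When the estimates are accurate, $v^*Mv\ge\theta$, so each removal takes away probability at least $\theta/(2(200n)^l)$. The number of steps is therefore polynomial, and we abort if it is exceeded. Polynomially many points make all the estimates at one scale accurate with probability $1-e^{-5t}$.

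Now let $\{i,j\}$ satisfy (3). Consider a scale at which the left side of (3) lies in $[4,8]$. At this scale $\sigma_{ij}^2\le8/\tau$ and $c\ge10^{-4}\tau\sigma_{ij}^2\ge4\gamma^2\sigma_{ij}^2$. There are two cases.

- If $|p_i-p_j|^2\ge2$, take $\chi=iijj$ and $\psi(z)=(\mu^*z/|\mu|)^l$, with $\mu$ as in (5). The linear form has mean at least 2 and variance at most $2\sigma_{ij}^2$.
- Otherwise $\|\Sigma_i-\Sigma_j\|_2\ge2$. Take $\chi=ijij$ and $\psi(z)=(z^TQz)^{l/2}$, where $Q=(\Sigma_i-\Sigma_j)/\|\Sigma_i-\Sigma_j\|_2$. The real part of $z^TQz$ has mean $2\|\Sigma_i-\Sigma_j\|_2\ge4$ and variance at most $8\sigma_{ij}^4$.

In both cases $\psi(z)=v_0^*z^{\otimes l}$ for a unit vector $v_0$, and $\mathbb E_\chi|z|^2\le20n$. So under $\chi$, with probability at least $3/4$, we have both $|\psi|\ge1$ and $|z|^2\le200n$. When the loop stops,

$$w^4\Pr\nolimits_\chi(z\in\Omega,\ |\psi|\ge1)\le v_0^*Mv_0<3\theta=w^4/2.$$

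The removed sets thus have total $\chi$-probability at least $1/4$. One of them has inverse polynomial probability, and on it $V=\operatorname{tr}X_{v^*,c}\ge\theta/2$.

By (8) and (10), $\log V$ exceeds its mean by $l$ with probability at most $2\exp(-c/(32\sigma_{ij}^2))$, which is negligible. Hence $\mathbb E_\chi\log V\ge\log(\theta/2)-l$, and so $\mathbb E_\chi V\ge(16c)^l$. Lemma 7 applies with $D=1$. □

3.5. *The general case.* Under (1) the degree must be about $t$, and the tensors can no longer be written out. The next proposition finds a chain instead. Its latent law is arbitrary, apart from containing one Gaussian.

PROPOSITION 10. *There is $\varepsilon=\varepsilon(q)>0$ for which the following holds. Suppose we can sample $z=\zeta+\xi$, where $\xi\sim N_{\mathbb C}(0,bI)$ is independent of $\zeta$ and $b\ge0$ is known. Suppose the law of $\zeta$ is at least $e^{-4t}N_{\mathbb C}(\mu,A)$ as a measure, where*

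$$1\le|\mu|\le2,\qquad\|A\|+4b\le\varepsilon/t,\qquad\|A\|_q\le t^{1/q-1}.\tag{11}$$

*Put $D=\lceil e^{15qt}\rceil$. Then in polynomial time, with probability at least $1-e^{-5t}$, we can find a chain $J$ of degree $t$ with at most $D$ rows and $|J\mu^{\otimes t}|\ge1/2$.*

From each observation we make four *views* $y_a=z+\eta_a-\bar\eta$. Here $\eta_1,\dots,\eta_4$ are independent $N_{\mathbb C}(0,4bI)$ vectors and $\bar\eta$ is their average. Computing covariances shows that, given $\zeta$, the views are independent $N_{\mathbb C}(\zeta,4bI)$. We use $y_1,y_2$ to discard observations and $y_3,y_4$ to estimate. Write $X_J=X_{J,1}$, and put

$$\theta=e^{-5t},\qquad N=e^{11t}D^2,\qquad W_J(y_1,y_2)=\big(\operatorname{tr}X_J(y_1)X_J(y_2)\big)^{1/2}.$$

THE CHAIN ALGORITHM. Start with $\Omega=\mathbb C^n\times\mathbb C^n$ and $J_0=1$. For $l=1,\dots,t$ do the following.

1. Put $H=J_{l-1}\otimes I_n$ and $V=\operatorname{tr}X_H$. Remove $\{V(y_1)>e^{5t}D\}$ from $\Omega$. (This will bound the variance in step 2.)
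2. Average $1_\Omega(y_1,y_2)\,(Hy_3^{\otimes l})(Hy_4^{\otimes l})^*$ over $e^{17t}N^2$ fresh observations. Let $\hat M$ be the Hermitian part of the average.
3. If $\hat M$ has at least $D$ eigenvalues that are at least $2\theta$, let the columns of $U$ be its top $D$ eigenvectors and put $J=U^*H$. Remove $\{W_J\ge e^{-7t}D\}$ from $\Omega$ and return to step 2. (Abort after more than $8N$ such removals in all.)
4. Otherwise let the columns of $U_l$ be the eigenvectors with eigenvalue at least $2\theta$, and put $J_l=U_l^*H$. (Abort if there are none.)

Let $\Pr_0$ and $\mathbb E_0$ refer to the case $\zeta\sim N_{\mathbb C}(\mu,A)$. The following estimate explains why step 3 spares that case. Its point is that the power of $D$ is below 1.

LEMMA 11. *Assume (11) with $\varepsilon\le1/2$. If $J$ has $D$ orthonormal rows and degree $l\le t$, then $\mathbb E_0W_J\le e^{6t}D^{1-1/q}$.*

PROOF. Let $P=J^*J$, a projection of rank $D$. Then

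$$W_J^2=\operatorname{tr}\big[P\,(y_1y_1^*+I)^{\otimes l}\,P\,(y_2y_2^*+I)^{\otimes l}\big].$$

Regard each copy of $P$ as a tensor with $l$ row slots and $l$ column slots. The first copy meets the factors $y_1$ and $y_2^*$. The second copy meets the factors $y_2$ and $y_1^*$. Expand the tensor powers and apply Wick's formula. In each term, each of the $4l$ slots is of one of four kinds:

- (a) joined to the other copy by $I$;
- (b) contracted with $\mu$ or $\mu^*$;
- (c) joined to the other copy by a pairing of $y_1$ with $y_1^*$, or of $y_2$ with $y_2^*$, which contributes $A+4bI$;
- (d) joined to its own copy by a pairing of $y_1$ with $y_2^*$, or of $y_2$ with $y_1^*$, which contributes $A$.

The spherical noise is absent from (d) because the views are independent given $\zeta$.

Fix the kind of every slot, in one of at most $4^{4l}$ ways. Suppose one copy has $j$ row slots and $j$ column slots of kind (d). Summing over the matchings between them contracts that copy with the matrix $K_j$ of Lemma 6(iii). Call the resulting tensor $P'$. For suitable permutations $\Pi,\Pi'$ of the tensor factors, Hölder's inequality gives

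$$\|P'\|_2=\sup_{\|Y\|_2=1}\big|\operatorname{tr}P\,\Pi(K_j\otimes Y)\Pi'\big|\le D^{1-1/q}\|K_j\|_q\le e^tD^{1-1/q}.$$

Here we used $\|Y\|_q\le\|Y\|_2$, which holds because $q\ge2$. The same bound holds for the other copy.

Every remaining link runs between the two copies. By Cauchy–Schwarz, each full contraction is at most $e^{2t}D^{2-2/q}$ times the norms of its vectors and the operator norms of its links. The vectors contribute at most $2^{4l}$. If there are $u$ links of kind (c) for $y_1$, they can be matched in $u!\le t^u$ ways and each has norm at most $1/t$. Together they contribute at most 1, and likewise for $y_2$. Hence

$$\mathbb E_0W_J^2\le8^{4t}e^{2t}D^{2-2/q}\le e^{12t}D^{2-2/q}.\qquad\square$$

PROOF OF PROPOSITION 10. Let $Y$ stand for $V(y_1)$ or $W_J(y_1,y_2)$. By (10), $\log Y$ is $2t$-Lipschitz. Both under $\Pr_0$ and conditionally on any value of $\zeta$, the pair $(y_1,y_2)$ is Gaussian with real covariance at most $(\varepsilon/t)I$. In either setting, (8) gives $\mathbb Ee^{u(\log Y-\mathbb E\log Y)}\le e^{2\varepsilon tu^2}$. For $\varepsilon\le1/12$ it follows that

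$$\Pr\big(|\log Y-\log\mathbb EY|>t\big)\le2e^{-t/(32\varepsilon)},\qquad \mathbb E[Y^{-2}]\,(\mathbb EY)^2\le e^t.\tag{12}$$

*The estimates are accurate.* By Lemma 6(i), the matrix averaged in step 2 has mean

$$M=\mathbb E\big[1_\Omega\,(H\zeta^{\otimes l})(H\zeta^{\otimes l})^*\big].$$

Its squared Frobenius norm is at most $1_\Omega V(y_3)V(y_4)$. By step 1, $1_\Omega\le e^{10t}D^2V(y_1)^{-2}$. Conditioning on $\zeta$ and using (12), we get

$$\mathbb E[1_\Omega|H\zeta^{\otimes l}|^4]\le\mathbb E[1_\Omega V(y_3)V(y_4)]\le N,\tag{13}$$

where the first inequality is Jensen's. By Chebyshev's inequality, an estimate has $\|\hat M-M\|>\theta$ with probability at most $e^{-7t}/N$. At most $9N$ estimates are made. So with probability at least $1-e^{-5t}$ all are accurate to within $\theta$, and we assume this.

*Step 3 makes progress.* In that step put $Z=|J\zeta^{\otimes l}|^2$. Then $\mathbb E[1_\Omega Z]=\operatorname{tr}U^*MU\ge D\theta\ge1$. By (13) and Cauchy–Schwarz,

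$$\Pr\big((y_1,y_2)\in\Omega,\ Z\ge D\theta/2\big)\ge1/(4N).$$

We also have $W_J\ge|\langle Jy_1^{\otimes l},Jy_2^{\otimes l}\rangle|$, so $\mathbb E[W_J\mid\zeta]\ge Z$ by Lemma 6(i). By (12), the step removes probability at least $1/(4N)-2e^{-t/(32\varepsilon)}$. This is at least $1/(8N)$ if $\varepsilon$ is small in terms of $q$. Thus step 3 does not abort.

*The Gaussian survives.* Lemma 6(ii) gives $\mathbb E_0V\le Dn10^t\le e^{4t}D$. Lemma 11 gives $\mathbb E_0W_J\le e^{-9t}D$. By (12), every removed set has $\Pr_0$-probability at most $2e^{-t/(32\varepsilon)}$. For small $\varepsilon$ we therefore have $\Pr_0(\Omega^c)\le e^{-4t}$ throughout.

*The chain keeps $\mu$.* In step 4, let $v$ be a unit vector orthogonal to the columns of $U_l$, and put $\psi(\zeta)=v^*H\zeta^{\otimes l}$. Then $\mathbb E_0[1_\Omega|\psi|^2]\le e^{4t}v^*Mv\le3e^{-t}$. Also $\mathbb E_0|\psi|^2\le9^t$ by Lemma 6(ii). By Lemma 6(i) and Cauchy–Schwarz,

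$$|\psi(\mu)|=|\mathbb E_0\psi(\zeta)|\le(3e^{-t})^{1/2}+(9^te^{-4t})^{1/2}\le\frac1{2t}.$$

So $H\mu^{\otimes l}$ is within $1/(2t)$ of the span of $U_l$. Its length is $|\mu|\,|J_{l-1}\mu^{\otimes(l-1)}|$. By induction $|J_l\mu^{\otimes l}|\ge1-l/(2t)$, and in particular step 4 does not abort. □

Proposition 10 requires all the data to carry the spherical noise. We arrange this by using the witnesses already found to discard the components of lower floor.

THE WITNESS ALGORITHM. Let $\mathcal W$ be the list of Lemma 9. Repeat the following round $\lfloor1/w\rfloor$ times.

1. For every $\lambda$ with $\sqrt\lambda$ in the grid, build $\operatorname{dist}$ from $\lambda$ and the current $\mathcal W$. Draw $e^{2t}$ reference points from the $\lambda$-smoothed mixture.
2. For every such $\lambda$, all reference points $x,x'$ and all grid values $r,r'$, define a *source* as follows. Draw $y$ from the mixture and $g\sim N(0,I)$. If $y+\sqrt\lambda g$ is within $r$ of $x$ or within $r'$ of $x'$ in $\operatorname{dist}$, *keep* the point and emit $y-\sqrt\lambda g$. Otherwise emit a fresh $N(0,2\lambda I)$ vector.
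3. For every source and every positive scale $\Delta$ in the grid, combine emitted points in fours by (4). Run the chain algorithm at that scale with $b=8\lambda/\Delta^2$. If it returns $J$, record $\Phi_{J,c}$ with $c=e^{-17q}$.
4. Add all recorded functions to $\mathcal W$.

Each round adds polynomially many functions, and the bound on their number does not depend on $|\mathcal W|$. The total time is therefore polynomial.

LEMMA 12. *If the mixture is $(q,\tau)$-separated, then with probability $1-O(e^{-3t})$ the final list contains a witness for every pair.*

PROOF. Number the components so that $\lambda_1\le\dots\le\lambda_k$. We show by induction that after round $h$ every pair meeting $\{1,\dots,h\}$ has a witness. Consider round $h$ and a pair $\{h,j\}$ with $j>h$. By Lemma 9 we may assume that it satisfies (1) and violates (2).

Some grid choice has $\lambda_h-\sigma_h^2/n\le\lambda\le\lambda_h$; take $\lambda=0$ if $\lambda_h\le\sigma_h^2/n$. Except with probability $O(e^{-5t})$, Lemma 8 holds for this $\lambda$, and there are an $h$-typical reference point $x$ and a $j$-typical one $x'$. Take $r\in[2\kappa_h,4\kappa_h]$ and $r'\in[2\kappa_j,4\kappa_j]$. The resulting source keeps all typical points of components $h$ and $j$. By the induction hypothesis and Lemma 8, it keeps no typical point of a component $i<h$. At a negligible cost in probability, we may suppose that it always keeps components $h$ and $j$ and never keeps a component $i<h$.

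A point of component $i\ge h$ can be written as $y=u+\sqrt\lambda g'$, with $u\sim N(p_i,\Sigma_i-\lambda I)$ and an independent $g'\sim N(0,I)$. The decision to keep it depends only on $(i,u,g'+g)$, which is independent of $g'-g$. So the source emits a latent vector, equal to $u$ if the point is kept and 0 otherwise, plus independent $N(0,2\lambda I)$ noise.

Work at a scale where $1/2\le|p_h-p_j|^2\le2$, and measure all quantities at that scale. As in (5), the combination (4) has the form required by Proposition 10, with

$$\mu=(1+\iota)(p_h-p_j),\qquad A=2(\Sigma_h+\Sigma_j-2\lambda I),\qquad b=8\lambda.$$

It remains to check (11). Clearly $1\le|\mu|\le2$. By (1), $\|A\|+4b\le34\sigma_{hj}^2\le68/\tau\le\varepsilon/t$. For the Schatten norm, we claim that

$$n^{1/q}(\lambda_j-\lambda_h)\le\nu_h+2\tau^{1/q}\sigma_{hj}^2.\tag{14}$$

This is immediate if $n\le\tau$. Otherwise, since (2) fails,

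$$n(\lambda_j-\lambda_h)\le R_j^2-R_h^2+\operatorname{tr}(\Sigma_h-\lambda_hI)\le2\sqrt{n\tau}\,\sigma_{hj}^2+n^{1-1/q}\nu_h,$$

and (14) follows because $n^{1/q-1/2}\le\tau^{1/q-1/2}$. Now (14), the choice of $\lambda$ and (1) give

$$\|A\|_q\le8\big(\nu_h+\nu_j+\tau^{1/q}\sigma_{hj}^2\big)\le16\,\tau^{1/q-1}\le t^{1/q-1}.$$

So, except with probability $e^{-5t}$, the chain satisfies $|J\mu^{\otimes t}|\ge1/2$. Under the pattern $hhjj$ of the original mixture, Lemma 6(i) then gives

$$\mathbb E\operatorname{tr}X_{J,c}(z)\ge|J\mu^{\otimes t}|^2\ge1/4\ge D(16c)^t.$$

Also $4\gamma^2\sigma_{hj}^2\le8e^{-20q}\le c$. By Lemma 7, $\Phi_{J,c}$ is a witness for $\{h,j\}$. Summing the failure probabilities over at most $e^{2t}$ pairs completes the proof. □

3.6. *From witnesses to labels.* We do not know the size of each cluster in the learned distance, so we find it by growing a ball. The regions $\mathcal R_x$ in the next lemma are needed only in Section 4.

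LEMMA 13. *Suppose that for each $x\in\Re^n$ we have a region $\mathcal R_x$ and a 1-Lipschitz function $d_x(y)\ge\max_a|y_a-x_a|$, both computable in polynomial time. Suppose there are numbers $\rho_i$ such that, for independent $x\sim F_i$ and $y\sim F_j$, the following holds except with probability $e^{-300t}$:*

- *if $j=i$, then $y\in\mathcal R_x$ and $d_x(y)\le\rho_i$;*
- *if $j\ne i$, then $y\notin\mathcal R_x$ or $d_x(y)>2\rho_i$.*

*Then we can find the true partition of a fresh sample $T$ of size $e^{30t}$ in polynomial time, with probability at least $1-e^{-2t}$.*

PROOF. Draw a sample $T'$ of size $e^{200t}$. For $x\in T$, consider the values of $d_x$ on $T'\cap\mathcal R_x$. Let $\rho=\rho(x)$ be the least number such that at least $w|T'|/2$ of these values are at most $\rho$ and none lies in $(\rho,2\rho]$. Take the block of $x$ to be $x$ together with $\{y\in T\cap\mathcal R_x:d_x(y)\le2\rho\}$.

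Three events hold except with probability $e^{-3t}$. First, the hypothesis holds for all distinct $x\in T$ and $y\in T\cup T'$. Second, the part $T_i'$ of $T'$ drawn from $F_i$ has at least $w|T'|/2$ points, for every $i$. Third, for all $i$ and $x\in T$, the empirical distribution function of $d_x$ on $T_i'$ is uniformly within $e^{-80t}$ of the true one. The last follows from the Dvoretzky–Kiefer–Wolfowitz inequality.

Let $x$ come from $F_i$. Then $\rho\le\rho_i$, so the block of $x$ contains no point of another component. Moreover

$$F_i(d_x\le\rho)\ge w/3,\qquad F_i(\rho<d_x\le2\rho)\le2e^{-80t}.$$

Some coordinate has variance at least $\sigma_i^2/n$ under $F_i$, so $F_i(d_x\le\rho)\le\rho\sqrt n/\sigma_i$. Hence $\rho/\sigma_i\ge w/(3\sqrt n)$. Now (9) gives $\min\{w/3,F_i(d_x>2\rho)\}\le e^{-78t}$, and so $F_i(d_x>2\rho)\le e^{-78t}$.

A point $y\in T$ from $F_i$ can therefore be missed only if $d_x(y)$ falls in an upper tail of probability at most $e^{-78t}$. A union bound over the $e^{60t}$ pairs finishes the proof. □

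PROOF OF PROPOSITION 3. Run the witness algorithm and build $\operatorname{dist}$ with $\lambda=0$. By Lemmas 12 and 8, Lemma 13 applies with $\mathcal R_x=\Re^n$, $d_x=\operatorname{dist}(x,\cdot)$ and $\rho_i=2\kappa_i$. □

LEMMA 14. *Let $T$ consist of the first $e^{30t}$ points of a sample of size $s$. Suppose that $\log s\le e^t$ and $\mathrm{err}\le t/s$. Estimate the weights, centers and covariances from the true partition of $T$, and label the other points by the Bayes rule of the estimated mixture. Then all these labels are correct with probability at least $\beta-2e^{-2t}$.*

PROOF. Put $f_i=w_iF_i$, let $\hat f_i$ be its estimate, and let $m_i(x)=(x-p_i)^T\Sigma_i^{-1}(x-p_i)$. For each $i$, use coordinates in which $F_i=N(0,I)$. By Chebyshev's inequality and a union bound, except with probability $e^{-2t}$, every ratio $\hat w_i/w_i$ and every entry of the empirical first and second moments is within $e^{-10t}$ of its true value. In that event

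$$|\log\hat f_i(x)-\log f_i(x)|\le e^{-5t}(1+m_i(x))\qquad\text{for all }x\text{ and }i.$$

Where $m_i\le e^{2t}$, this bound is at most $\eta=2e^{-3t}$. Over the rest of space, both $f_i$ and $\hat f_i$ have integral at most

$$2\exp(-e^{2t}/8)\,\mathbb E_{F_i}e^{m_i/4}=2^{1+n/2}\exp(-e^{2t}/8)\le s^{-3}.$$

Let $\ell$ be the true Bayes rule and $\hat\ell$ the estimated one. Since $\hat\ell$ is optimal for the $\hat f_i$, its error is

$$\sum_i\int_{\hat\ell\ne i}f_i\ \le\ e^\eta\sum_i\int_{\hat\ell\ne i}\hat f_i+\frac k{s^3}\ \le\ e^\eta\sum_i\int_{\ell\ne i}\hat f_i+\frac k{s^3}\ \le\ e^{2\eta}\,\mathrm{err}+\frac{3k}{s^3}.$$

This is at most $\mathrm{err}+e^{-2t}/s$. The rule $\hat\ell$ depends only on $T$ and its true labels, so the other points are independent of it. They are all labeled correctly with probability at least $(1-\mathrm{err}-e^{-2t}/s)^s\ge\beta-e^{-2t}$. □

PROOF OF THEOREM 1. Put $t=\lfloor(\log s)/C_1\rfloor$. If $C$ is large enough, then $t$ meets the requirements of this section, and the sample has enough points for Proposition 3. The mixture is $(q,C_1t)$-separated. Lemma 5 gives $\mathrm{err}\le k/s^2$, so $\beta\ge1-k/s$.

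Find the partition of $T$ by Proposition 3, and extend it to the whole sample as in Lemma 14. Whenever the first step succeeds, the extension is the one analyzed in that lemma, up to the names of the blocks. The probability of failure is at most $k/s+O(e^{-2t})\le e^{-t}\le\delta$. □

**4. Classification without a separation hypothesis.** For round Gaussians, the success of the Bayes rule already forces enough separation for our algorithm.

PROOF OF THEOREM 2. Take $q=2$ and its constant $C_1$. We choose constants $C_3$, $L$, $C_2$ and $C$ in this order, each large in terms of $K$ and the earlier ones. Put $t=\lfloor(\log s)/C_2\rfloor$.

There is nothing to prove if $\beta<\delta$, so assume $\beta\ge\delta$. Then $\mathrm{err}\le t/s$. By Lemma 14, it suffices to find the true partition of $T$ with probability $1-O(e^{-2t})$.

By Cauchy–Schwarz, for $i\ne j$,

$$\mathrm{err}\ge w\int\min(F_i,F_j)\ge\frac w2e^{-2\mathcal B_{ij}}.$$

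Hence $\mathcal B_{ij}\ge(C_2-2)t/2$.

To bound $\mathcal B_{ij}$ from above, write $\Sigma_i=\lambda_i(I+B_i)$, $u=\log(\lambda_i/\lambda_j)$ and $a=\lambda_i/(\lambda_i+\lambda_j)$. Roundness gives $\|B_i\|_2^2\le Kt$ and $0\le\operatorname{tr}B_i\le\sqrt{nKt}$. For $x\ge0$ we have $x-x^2/2\le\log(1+x)\le x$. So the logarithm in (7) is at most

$$n\log\cosh(u/2)+(a-\tfrac12)(\operatorname{tr}B_i-\operatorname{tr}B_j)+Kt/2.$$

Now $\log\cosh(u/2)\le\frac12\min(u^2,|u|)$. Also $|a-\frac12|\le\min(|u|,1)$, so the middle term is at most $\frac12n\min(u^2,1)+\frac12Kt$. Therefore

$$\mathcal B_{ij}\le\frac{|p_i-p_j|^2}{4(\lambda_i+\lambda_j)}+n\min(u^2,|u|)+Kt.$$

Comparing the two bounds, every pair satisfies one of

$$|p_i-p_j|^2\ge C_2t(\lambda_i+\lambda_j)/2,\tag{15}$$

$$n\min(u^2,|u|)\ge C_2t/4.\tag{16}$$

*Case 1: $n\ge C_3t$.* By roundness, (15) implies (1) with $\tau=C_1t$. Suppose that (16) holds, with $u\ge0$. Then $\sqrt n\min(u,1)\ge\sqrt{C_3t}$. Since $R_i\ge\sqrt{n\lambda_i}$ and $R_j\le\sqrt{\lambda_j}(\sqrt n+\sqrt{Kt})$,

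$$R_i-R_j\ge\sqrt{\lambda_i}\big(\sqrt n(1-e^{-u/2})-\sqrt{Kt}\big)\ge\sqrt{\lambda_it}\,\big(\sqrt{C_3}/3-\sqrt K\big).$$

As $\sigma_{ij}^2\le2K\lambda_i$, this implies (2). So Proposition 3 applies.

*Case 2: $n<C_3t$.* Here Euclidean distance suffices, once we screen out components of a very different size. Draw $e^{2t}$ reference points, and let $r(y)$ be the distance from $y$ to the nearest one. We claim that for $y\sim F_j$, except with probability $e^{-310t}$,

$$|y-p_j|^2\le Lt\lambda_j,\qquad\Big|\log\frac{r(y)^2}{n\lambda_j}\Big|\le\frac{4Lt}n.\tag{17}$$

The first bound follows from (8). Applying it also to a reference point from $F_j$ gives $r(y)^2\le4Lt\lambda_j$, and hence the upper bound on the logarithm. For the lower bound, the density $F_j$ is at most $(2\pi\lambda_j)^{-n/2}$. So any ball of squared radius $n\lambda_je^{-4Lt/n}$ has $F_j$-measure at most $e^{n/2-2Lt}$. A union bound over the reference points proves the claim.

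By Markov's inequality, with probability at least $1-e^{-2t}$ the reference points are such that (17) fails with conditional probability at most $e^{-301t}$ for every $j$. Put

$$d_x(y)=|x-y|,\qquad\rho_i=2\sqrt{Lt\lambda_i},\qquad\mathcal R_x=\Big\{y:\Big|\log\frac{r(y)^2}{r(x)^2}\Big|\le\frac{8Lt}n\Big\}.$$

Let $x\sim F_i$ and $y\sim F_j$ both satisfy (17). If $i=j$, then $y\in\mathcal R_x$ and $d_x(y)\le\rho_i$. If (15) holds, then $d_x(y)>2\rho_i$. If (16) holds, then $|u|>16Lt/n$, so $y\notin\mathcal R_x$. Thus Lemma 13 applies. □

**5. Conclusions.** The strongest statement one could want is Theorem 2 for Gaussians of every shape. We do not prove it, and Section 3.2 shows that its analogue fails for statistical query algorithms. Three questions remain.

The first is whether the factor $\min(n,1/w)^{1/q}$ in (3) is needed for concentric Gaussians of equal radius. Our chains do not seem to help there, because the signal is a power of $\Sigma_i-\Sigma_j$ and need not have low rank.

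The second concerns sample size. We have made no attempt to keep the exponents small, and the algorithm is far from practical.

The third concerns the model. Both the circular symmetry in (5) and the independence of the views use exact Gaussianity. We do not know whether a condition like (1) suffices for log-concave components.
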